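# Shortest loops of real projective spaces, by the Borsuk–Ulam theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akveld and Salamon computed the minimal Hofer length in the Hamiltonian isotopy class of every loop of projective Lagrangian planes in $\mathbb CP^n$, using Gromov invariants of pseudoholomorphic discs. We give a short proof in which the lower bound comes from applying the Borsuk–Ulam theorem to a space of trigonometric polynomials. The same argument computes their other two invariants and proves their conjecture that the non-symplectic interval of the constant loop has width zero.

## 1. Introduction

Let $n\ge1$, $N=n+1$, $M=\mathbb CP^n$ and $L=\mathbb RP^n$. Let $\omega$ be the Fubini–Study form with $\int_M\omega^n=1$. We write $\operatorname{osc}=\max-\min$.

A smooth path of Lagrangian submanifolds $\Lambda_t=\iota_t(L)$ has a *velocity*, the closed 1-form $\beta_t=\omega(\,\cdot\,,\partial_t\iota_t)$ on $\Lambda_t$. It does not depend on the parametrization $\iota_t$. The path is *exact* if $\beta_t=dh_t$ for all $t$, and its *Hofer length* is then
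$$\ell(\Lambda)=\int_0^1\operatorname{osc}h_t\,dt .$$
A *Hamiltonian isotopy* of loops is a smooth family $\Lambda_{s,t}=\Lambda_{s,t+1}$ that is exact in both $s$ and $t$. Let $\nu(\Lambda)$ be the infimum of $\ell$ over the Hamiltonian isotopy class of $\Lambda$. For $k\in\mathbb Z$ put
$$\Lambda^k_t=\{[e^{\pi ikt}x_0:x_1:\dots:x_n]\ :\ x\in\mathbb R^N\setminus0\},\qquad k_-=\lfloor k/N\rfloor,\qquad k_+=\lceil k/N\rceil .$$

**Theorem 1** (Akveld–Salamon [AS, Theorem A]). *For every $k\in\mathbb Z$,*
$$\nu(\Lambda^k)=\frac{k_+-k_-}{2}=\begin{cases}1/2&\text{if }N\nmid k,\\ 0&\text{if }N\mid k.\end{cases}$$

Akveld and Salamon also define the relative K-area $\chi$ and the width $\varepsilon$ of the non-symplectic interval. We recall both in Section 4.

**Theorem 2.** *For every $k\in\mathbb Z$, $\ \varepsilon(\Lambda^k)=\chi(\Lambda^k)=(k_+-k_-)/2$.*

This is [AS, Corollary 6.4], except for the value of $\varepsilon$ when $N\mid k$. The equality $\varepsilon(\Lambda^0)=0$ is conjectured in [AS, Remark 6.6], where it is noted that the methods of that paper do not give it.

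### Previous work

The proof in [AS] first shows $\varepsilon\le\chi=\nu$ in general (their Theorem B). It then bounds $\varepsilon$ from below using a nonzero relative Gromov invariant (their Theorem C). This needs Fredholm theory, transversality, and Gromov compactness for discs.

Hyvrier [H] extended length minimality to halves of semifree circle actions and monotone Lagrangians. He uses holomorphic sections and the Lagrangian Seidel element of Hu–Lalonde [HL]. Lagrangian spectral invariants [LZ, KS] give general Hofer bounds and rest on Floer theory.

On projective spaces there is also Givental's nonlinear Maslov index [G], with its spectral selectors [AAS]. It avoids holomorphic curves. Its construction requires composition, uniqueness and monotonicity results for generating functions, together with a cohomological index and its additivity (see [GKPS]).

### What is new

The contribution is the proof of Theorem 1, which is complete in Sections 2 and 3. It uses none of the theories above and no result of [AS]. In particular, their Theorems B and C are bypassed rather than reproved. Besides elementary symplectic geometry, Fourier series and the Arzelà–Ascoli theorem, we use two classical facts.

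* **Borsuk–Ulam** [B]. A continuous odd map from the unit sphere of a Euclidean space $V$ to a real vector space of dimension less than $\dim V$ has a zero.
* **Arnold** [A]. The map $\det^2:U(N)/O(N)\to S^1$ induces an isomorphism on $\pi_1$. This is needed only for the easy upper bound.

Theorem 2 is a supplement and is not used for Theorem 1. I know of no earlier written proof that $\varepsilon(\Lambda^0)=0$, although it should also be accessible to the theories just mentioned.

Several ideas are borrowed. The homogeneous lift to $\mathbb C^N$ is due to Fortune and Weinstein [FW], and was used for $(\mathbb CP^n,\mathbb RP^n)$ by Chang–Jiang [CJ] and Givental [G]. Fourier truncation of the action goes back to Rabinowitz [R]. Proposition 3 is a Sturm-type comparison in the spirit of [G].

The simplification is that we never have to *find* a Hamiltonian chord. We only need the *absence* of chords to survive truncation. So it is enough to restrict the action to trigonometric polynomials, and the restricted action is visibly monotone in the Hamiltonian. No invariant has to be constructed.

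## 2. The main estimate

Give $\mathbb C^N$ its real inner product $\langle\cdot,\cdot\rangle$ and the form $\omega_0=\langle i\,\cdot,\cdot\rangle$. Then $(M,\omega)$ is the symplectic quotient of the sphere $\{\pi|z|^2=1\}$ by $S^1$.

A *Hamiltonian* is any smooth function $H:[0,1]\times M\to\mathbb R$, with no normalization. Its flow $\psi_t$ is defined by $\omega(\cdot,X_{H_t})=dH_t$. This sign is opposite to that of [AS], which does not affect lengths. Put
$$\widehat H_t(z)=\pi|z|^2H_t([z]),\qquad \widehat H_t(0)=0 .$$
This function is $S^1$-invariant, homogeneous of degree 2, and smooth away from $0$. Its gradient is therefore Lipschitz on $\mathbb C^N$. The flow $\widehat\psi_t$ of
$$\dot z=i\nabla\widehat H_t(z)$$
preserves $|z|$, commutes with complex scalars, and covers $\psi_t$. Adding a function $c(t)$ to $H$ multiplies $\widehat\psi_1$ by $\exp(2\pi i\int_0^1c\,dt)$.

Call $H$ *closing* if $\widehat\psi_1(\mathbb R^N)\subset\mathbb R^N$. For example,
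$$K([z])=\frac{k|z_0|^2}{2|z|^2}$$
is closing, because its lifted flow multiplies $z_0$ by $e^{\pi ikt}$ and fixes the other coordinates.

**Proposition 3.** *Let $H^s$, $0\le s\le1$, be a smooth path of closing Hamiltonians with $H^0=K$. Then*
$$\int_0^1\max H^1_t\,dt\ \ge\ \frac{k_+}2,\qquad \int_0^1\min H^1_t\,dt\ \le\ \frac{k_-}2 .$$

*Proof.* Replacing $H_t([z])$ by $-H_t([\bar z])$ conjugates the lifted flow by $z\mapsto\bar z$. This preserves the closing property and turns $k$ into $-k$. So it suffices to prove the first inequality.

Suppose it fails. Then there is a smooth function $b(t)\ge\max H^1_t$ with $\int_0^1b\,dt=k_+/2-\delta$ and $0<\delta<1/2$. Put
$$G^s_t=H^s_t+(1-s)\delta+s\,\bigl(k_+/2-b(t)\bigr).$$
Then $G^0=K+\delta$ and $G^1\le k_+/2$. The function added to $H^s$ has integral $\delta$. Hence the lifted time-one map of $G^s$ sends $\mathbb R^N$ into $e^{2\pi i\delta}\mathbb R^N$, which meets $\mathbb R^N$ only in $0$. Thus, for every $s$,
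$$\dot z=i\nabla\widehat G^s_t(z),\quad z(0),z(1)\in\mathbb R^N\qquad\Longrightarrow\qquad z\equiv0. \tag{1}$$

Let $e_0,\dots,e_n$ be the standard basis of $\mathbb R^N$. The paths $e^{\pi ijt}e_l$, for $j\in\mathbb Z$ and $0\le l\le n$, form an orthonormal basis of the *real* Hilbert space $L^2([0,1],\mathbb C^N)$. To see this, extend a path to $[-1,1]$ by $z(-t)=\overline{z(t)}$; its Fourier coefficients are then real. Let $P_m$ be the orthogonal projection onto the finite-dimensional space
$$E_m=\Bigl\{z(t)=\sum_{|j|\le m}e^{\pi ijt}x_j\ :\ x_j\in\mathbb R^N\Bigr\}.$$
Every path in $E_m$ has both endpoints in $\mathbb R^N$. Define the action $A_s:E_m\to\mathbb R$ by
$$A_s(z)=\frac\pi2\sum_{|j|\le m} j\,|x_j|^2-\int_0^1\widehat G^s_t(z(t))\,dt .$$
It is even, homogeneous of degree 2, and $C^1$ in $(s,z)$. Its gradient is
$$\nabla A_s(z)=-i\dot z-P_m\nabla\widehat G^s(z).$$

**Step 1. For large $m$, no $A_s$ has a nonzero critical point.**

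Otherwise, along a sequence $m\to\infty$, there are $s_m\in[0,1]$ and $z_m\in E_m$ with $\max_t|z_m(t)|=1$ and
$$\dot z_m=iP_mf_m,\qquad f_m(t)=\nabla\widehat G^{s_m}_t(z_m(t)).$$
The $f_m$ are uniformly bounded. So the $\dot z_m$ are bounded in $L^2$, and the $z_m$ are equicontinuous. After passing to a subsequence, $s_m\to s$ and $z_m\to z$ uniformly. The limit has real endpoints and $\max|z|=1$.

Now $f_m\to f:=\nabla\widehat G^s(z)$ uniformly, so
$$\|P_mf_m-f\|_{L^2}\le\|f_m-f\|_{L^2}+\|P_mf-f\|_{L^2}\to0 .$$
Therefore $z(t)=z(0)+i\int_0^tf$, which contradicts (1).

Fix such a large $m$, with $m>|k|$.

**Step 2. There is a continuous odd map $\Phi:E_m\setminus0\to E_m\setminus0$ with $A_1\circ\Phi=A_0$.**

We use Moser's method. By Step 1, the vector field
$$Y_s=-\,\partial_sA_s\,\frac{\nabla A_s}{\|\nabla A_s\|^2}$$
is defined on $E_m\setminus0$. It is continuous in $(s,z)$, and locally Lipschitz in $z$ uniformly in $s$. It is also odd and homogeneous of degree 1. Hence $\|Y_s(z)\|\le C\|z\|$, and trajectories reach neither $0$ nor infinity for $0\le s\le1$. Along a trajectory,
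$$\tfrac{d}{ds}A_s(z(s))=\partial_sA_s+\langle\nabla A_s,Y_s\rangle=0 .$$
Take $\Phi$ to be the time-one map.

**Step 3. A dimension count.**

Since $G^0=K+\delta$,
$$A_0(z)=\frac\pi2\sum_{|j|\le m}\Bigl((j-k-2\delta)\,x_{j,0}^2+\sum_{l=1}^n(j-2\delta)\,x_{j,l}^2\Bigr).$$
As $0<2\delta<1$, this form is negative definite on a subspace $V$ of dimension $N(m+1)+k$. Since $G^1\le k_+/2$,
$$A_1(z)\ge\frac\pi2\sum_{|j|\le m}(j-k_+)\,|x_j|^2 .$$
So $A_1\ge0$ on the subspace $W=\{x_j=0\text{ for all }j<k_+\}$, which has codimension $N(m+k_+)$.

Because $N(k_+-1)<k$, we have $\dim(E_m/W)<\dim V$. Apply Borsuk–Ulam to $\Phi$ followed by the projection to $E_m/W$. It gives a unit vector $v\in V$ with $\Phi(v)\in W$. Then
$$0>A_0(v)=A_1(\Phi(v))\ge0,$$
a contradiction. ∎

## 3. Proof of Theorem 1

We first recall the standard passage from exact paths to Hamiltonians. Say that $H$ *generates* $\Lambda_t$ if $\psi_t(\Lambda_0)=\Lambda_t$ for all $t$. This means that $X_{H_t}-\partial_t\iota_t$ is tangent to $\Lambda_t$. Since $\Lambda_t$ is Lagrangian, it is equivalent to $dH_t|_{\Lambda_t}=\beta_t$. In particular, the generators of a path form a convex set.

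Every exact path has a generator with
$$\operatorname{osc}_MH_t=\operatorname{osc}h_t. \tag{2}$$
Indeed, choose the primitive $h_t$ with mean zero for the induced Riemannian measure on $\Lambda_t$. Pull it back to a thin tubular neighbourhood by nearest-point projection. Then multiply it by a fixed $[0,1]$-valued cutoff function of the distance to $\Lambda_t$, equal to 1 near $\Lambda_t$. In a compact family of paths, this construction is smooth in the parameters.

**Lemma 4.** *If $\psi_1(L)=L$, then $\widehat\psi_1(\mathbb R^N)\subset e^{i\theta}\mathbb R^N$ for some $\theta\in\mathbb R$.*

*Proof.* Away from $0$, the map $\widehat\psi_1$ preserves $\omega_0$ and the radial vector field. Hence it preserves $\lambda=\frac12\langle iz,dz\rangle$. Take a smooth path $x(\sigma)$ of real unit vectors. Its image can be written $e^{i\theta(\sigma)}y(\sigma)$, with $\theta$ and $y$ smooth and $y(\sigma)$ a real unit vector. The form $\lambda$ vanishes along the first path and takes the value $\theta'/2$ along the second. So $\theta$ is constant. The lemma follows because the unit sphere of $\mathbb R^N$ is connected. ∎

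**Lower bound.** Let $\Lambda_{s,t}$ be a Hamiltonian isotopy from $\Lambda^k$ to a loop $\Lambda'$. The path $s\mapsto\Lambda_{s,0}$ is exact, so it equals $g_s(L)$ for a Hamiltonian isotopy $g_s$ with $g_0=\mathrm{id}$. Replacing $\Lambda_{s,t}$ by $g_s^{-1}(\Lambda_{s,t})$ does not change the lengths of the loops. We may therefore assume that all the loops are based at $L$.

Choose generators of these loops that satisfy (2) and depend smoothly on $s$. Precede this family by the straight segment from $K$ to the chosen generator of $\Lambda^k$, and reparametrize. We obtain a smooth path of Hamiltonians $H^s$ with
$$H^0=K,\qquad \psi^s_1(L)=L,\qquad \int_0^1\operatorname{osc}H^1_t\,dt=\ell(\Lambda').$$

Let $\theta(s)$ be the angle given by Lemma 4. It can be chosen smooth with $\theta(0)=0$, because $e^{2i\theta(s)}$ is the sum of the squares of the coordinates of $\widehat\psi^s_1(e_0)$. The Hamiltonians $H^s-\theta(s)/2\pi$ are closing. Subtracting the two inequalities of Proposition 3 gives
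$$\ell(\Lambda')\ge(k_+-k_-)/2 .$$

**Upper bound** (as in [AS]). Choose $w_0,\dots,w_n\in\{k_-,k_+\}$ with sum $k$. Consider the loops of Lagrangian subspaces
$$\operatorname{diag}(e^{\pi ikt},1,\dots,1)\,\mathbb R^N\qquad\text{and}\qquad\operatorname{diag}(e^{\pi iw_0t},\dots,e^{\pi iw_nt})\,\mathbb R^N .$$
The map $\det^2$ has degree $k$ on both, so they are smoothly homotopic in $U(N)/O(N)$. Paths in $U(N)/O(N)$ lift to $U(N)$, whose action on $M$ is Hamiltonian. So the projectivized homotopy is a Hamiltonian isotopy from $\Lambda^k$ to the loop $\Gamma$ generated by
$$Q([z])=\frac{\sum_l w_l|z_l|^2}{2|z|^2}.$$
Since $k_-/2\le Q\le k_+/2$, we have $\ell(\Gamma)\le(k_+-k_-)/2$. This proves Theorem 1. ∎

## 4. Supplement: proof of Theorem 2

Let $D$ be the closed unit disc, with coordinate $\zeta=x+iy=re^{2\pi it}$. For an exact loop $\Lambda$, let $\mathcal T(\Lambda)$ be the set of closed 2-forms on $D\times M$ that restrict to $\omega$ on each fibre and to zero on $\{(e^{2\pi it},z):z\in\Lambda_t\}$. Since $H^1(M;\mathbb R)=0$, this is the set of Hamiltonian connection forms used in [AS]. For the same reason, all symplectic isotopies of $M$ are Hamiltonian.

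Define the function $R_\tau$ by
$$\tau^{N}=N\,R_\tau\;dx\wedge dy\wedge\omega^n .$$
Up to sign and the addition of a function on $D$, it is the curvature of $\tau$.

The point $p=[0:\dots:0:1]$ lies on every $\Lambda^k_t$. Put $a(\tau)=\int_{D\times\{p\}}\tau$. The number $s(\tau,\tau_0)$ of [AS] is then $a(\tau)-a(\tau_0)$. With $\tau$ ranging over $\mathcal T(\Lambda^k)$, the definitions of [AS] read
$$\chi(\Lambda^k)=\inf_\tau\int_D\operatorname{osc}_MR_\tau\,dx\,dy,\qquad \varepsilon(\Lambda^k)=\inf_{R_\tau>0}a(\tau)-\sup_{R_\tau<0}a(\tau).$$

We prove three inequalities. The manipulations of connections follow Polterovich [P] and [AS], and Proposition 3 replaces the holomorphic discs.

Two observations will be used. First, let $\Psi(\zeta,z)=(\zeta,g_\zeta(z))$ with every $g_\zeta$ symplectic. Then $\Psi$ preserves $dx\wedge dy\wedge\omega^n$, so $R_{\Psi^*\tau}=R_\tau\circ\Psi$. Second, if $\tau=\omega-d(B\,dt)$ with $B=B_{r,t}(z)$, then direct evaluation gives
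$$2\pi r\,R_\tau=-\partial_rB,\qquad\quad \tau\in\mathcal T(\Lambda)\iff B_{1,t}\text{ generates }\Lambda. \tag{3}$$

**(a) $\varepsilon\le\chi$.** Adding $c(\zeta)\,dx\wedge dy$ to $\tau$ preserves $\mathcal T(\Lambda^k)$. It adds $c$ to $R_\tau$ and $\int_Dc$ to $a(\tau)$. Take a smooth $c$ slightly larger than $-\min_MR_\tau$, and another slightly smaller than $-\max_MR_\tau$. In the limit this gives $\varepsilon\le\int_D\operatorname{osc}_MR_\tau$.

**(b) $\chi\le(k_+-k_-)/2$.** Let $\rho(r)$ be smooth and nondecreasing, zero near $0$, with $\rho(1)=1$. By (3), the form $\tau=\omega-d(\rho\,Q\,dt)$ lies in $\mathcal T(\Gamma)$, and
$$\int_D\operatorname{osc}_MR_\tau=\operatorname{osc}Q\le(k_+-k_-)/2 .$$

Take a Hamiltonian isotopy $\Lambda_{r,t}$ from $\Gamma$ to $\Lambda^k$ that is independent of $r$ near $r=0$. Apply the construction after (2) to the paths $r\mapsto\Lambda_{r,t}$. It gives flows $g_{r,t}$ that are periodic in $t$, equal the identity for small $r$, and satisfy $g_{1,t}(\Gamma_t)=\Lambda^k_t$. Pushing $\tau$ forward by the corresponding map $\Psi$ gives an element of $\mathcal T(\Lambda^k)$ with the same integral.

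**(c) $\varepsilon\ge(k_+-k_-)/2$.** Let $\tau\in\mathcal T(\Lambda^k)$. Over a path in $D$, the form $\tau$ has a one-dimensional kernel transverse to the fibres. Following this kernel defines parallel transport, which is symplectic because $\tau$ is closed. Let $g_\zeta$ be the transport along $\sigma\mapsto\sigma\zeta$, $0\le\sigma\le1$. It is smooth in $\zeta$, and $g_0=\mathrm{id}$. Put $\Psi(\zeta,z)=(\zeta,g_\zeta g_1^{-1}(z))$.

Over each ray, $\Psi^*\tau$ equals $\omega$. So in polar coordinates $\Psi^*\tau=\omega-\eta_t\wedge dt$, where $\eta_t$ is a closed 1-form on $[0,1]\times M$ that restricts to zero on $\{0\}\times M$. Integrating in $r$ gives
$$\Psi^*\tau=\omega-d(B\,dt),\qquad B_{0,t}=0 .$$
Put $H_t=B_{1,t}$. By (3),
$$R_\tau>0\ \Rightarrow\ H<0,\qquad\qquad R_\tau<0\ \Rightarrow\ H>0. \tag{4}$$

For $0\le s\le1$ consider the loops and spanning discs
$$\Lambda_{s,t}=g_s\,g_{se^{2\pi it}}^{-1}(\Lambda^k_t),\qquad u_s(\zeta)=g_s\,g_{s\zeta}^{-1}(p).$$
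The loops are exact and based at $L$. The first is $\Lambda^k$, and by (3) the last is generated by $H$. As in Section 3, after reparametrizing $s$ we can choose a smooth path of generators $H^s$ with $H^0=K$ and $H^1=H$. Put
$$\alpha(s)=\int_Du_s^*\omega-\int_0^1H^s_t\bigl(u_s(e^{2\pi it})\bigr)\,dt .$$
Then $\alpha(0)=0$. Since $\Psi$ maps the graph of $u_1$ to $D\times\{p\}$, Stokes' theorem gives $\alpha(1)=a(\tau)$.

We claim that $H^s+\alpha(s)$ is closing. Lift $u_s$ to a disc $\tilde u$ in the sphere $\{\pi|z|^2=1\}$. Write its boundary as
$$\tilde u(e^{2\pi it})=e^{2\pi i\varphi(t)}\,\widehat\psi^s_t(v(t)),\qquad v(t)\in\mathbb R^N,$$
with $\varphi$ and $v$ smooth on $[0,1]$. The flow preserves $\lambda$, and $\lambda$ vanishes on $\mathbb R^N$. Euler's identity gives $\lambda(i\nabla\widehat H^s_t)=\widehat H^s_t$. So the value of $\lambda$ on the velocity of the boundary curve is $\dot\varphi+H^s_t$.

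Since $d\lambda=\omega_0$, Stokes' theorem yields $\alpha(s)=\varphi(1)-\varphi(0)$. The boundary curve is closed, so
$$e^{2\pi i\alpha(s)}\,\widehat\psi^s_1(v(1))=v(0).$$
Thus the lifted time-one map of $H^s+\alpha(s)$ sends one nonzero real vector to a real vector. By Lemma 4 it does so for all real vectors, which proves the claim.

Proposition 3 now gives
$$a(\tau)+\int_0^1\max H_t\,dt\ge\frac{k_+}2,\qquad a(\tau)+\int_0^1\min H_t\,dt\le\frac{k_-}2 .$$
By (4), $R_\tau>0$ forces $a(\tau)>k_+/2$, and $R_\tau<0$ forces $a(\tau)<k_-/2$. This proves (c).

Together, (a), (b) and (c) prove Theorem 2. ∎
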